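\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}
\title{Noncommutative majorization and injectivity}
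\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Skoufranis characterized interpolation between tuples of self-adjoint $n\times n$ matrices by unital completely positive maps in terms of convex noncommutative functions of order at most $2n^2+2$. We extend their theorem to arbitrary von Neumann algebras and determine the order of the functions that are required. For a von Neumann algebra with a faithful normal state, we prove that order one suffices if the algebra is injective, and that no bounded order suffices if it is not. For matrix algebras of sizes $n_1\geq 2$ and $n_2$, equipped with maps into the $m\times m$ matrices, the optimal order is exactly $\min(m,n_1,n_2)$. When the two maps coincide, the optimal order drops to $\min(m,\lfloor\sqrt n\rfloor+1)$ for all $n$ outside a set of density zero, and it is within one of this value for every $n\geq5$.
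\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hardy, Littlewood and P\'olya \cite{HLP1952} showed that convex functions detect when one real vector is a doubly stochastic image of another. This basic fact of majorization theory has a well known matrix form. Let $\M_n$ denote the $n\times n$ complex matrices and $\tr_n$ the normalized trace. For self-adjoint $a,b\in\M_n$, the inequality $\tr_n(f(a))\leq\tr_n(f(b))$ holds for every convex function $f$ exactly when some trace-preserving unital completely positive (ucp) map sends $b$ to $a$.

Kennedy and Skoufranis \cite{KS2026} recently extended this result to noncommuting tuples of matrices, with the trace replaced by any faithful ucp map $\psi:\M_n\to\M_m$. Their test functions, the noncommutative (nc) majorization functions, come from the nc Choquet theory of Davidson and Kennedy \cite{DK2025}. Such a function $F$ is multivalued and has an \emph{order} $p$, meaning that its values are sets of $p\times p$ operator matrices. It is shown in \cite{KS2026} that orders up to $2n^2+2$ suffice, and the infinite-dimensional setting is left for later work.

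In this paper, we will extend their theorem to arbitrary von Neumann algebras and determine how large the order has to be. For a tuple $a$ in a von Neumann algebra $A$, we will write $F_A(a)\subseteq\M_p(A)$ for the set of values of $F$ at $a$ with entries in $A$. The precise definitions are in Section~\ref{sec:functions}. For a linear map $\Phi$, we will write $\Phi^{(p)}=\id_{\M_p}\otimes\Phi$ and $\Phi(b)=(\Phi(b_1),\ldots,\Phi(b_k))$.

\begin{defn}\label{defn:majorization}
Let $A,B,C$ be von Neumann algebras, let $\psi_1:A\to C$ be a faithful normal ucp map and let $\psi_2:B\to C$ be a ucp map. Let $a\in A^k$ and $b\in B^k$ be tuples of self-adjoint elements. For $p\in\bN$, we write $a\prec^p_{\psi_1,\psi_2}b$ if for every nc majorization function $F$ of order $q\leq p$ and every $\beta\in F_B(b)$, there is $\alpha\in F_A(a)$ such that
\[
\psi_1^{(q)}(\alpha)\leq\psi_2^{(q)}(\beta).
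\]
We write $a\prec_{\psi_1,\psi_2}b$ if this holds for every $p\in\bN$. When $A=B$ and $\psi_1=\psi_2=\psi$, we write $\prec^p_\psi$ and $\prec_\psi$.
\end{defn}

For matrix algebras, $\prec_{\psi_1,\psi_2}$ is the majorization order from \cite{KS2026}. Our first result removes the restriction on the dimension from their main theorem. It also corrects the domain of the interpolating map in the non-tracial case (see Remark~\ref{rem:domain}).

\begin{thm}\label{thm:interpolation}
In the setting of Definition~\ref{defn:majorization}, the following are equivalent:
\begin{enumerate}
\item $a\prec_{\psi_1,\psi_2}b$;
\item There is a ucp map $\Phi:B\to A$ such that $\psi_1\circ\Phi=\psi_2$ and $\Phi(b)=a$.
\end{enumerate}
If $\psi_2$ is normal, then every such $\Phi$ is normal.
\end{thm}

The proof uses functions of every finite order, whereas the classical theory only needs scalar-valued functions. This leads to the following problem.

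\begin{problem}\label{problem}
For which $p$ does $a\prec^p_{\psi_1,\psi_2}b$ imply $a\prec_{\psi_1,\psi_2}b$?
\end{problem}

Our main result solves Problem~\ref{problem} for an arbitrary von Neumann algebra with a faithful normal state. Recall that $A\subseteq\bB(H)$ is \emph{injective} if there is a conditional expectation from $\bB(H)$ onto $A$. Conditional expectations are not assumed to be normal.

\begin{thm}\label{thm:main}
Let $A$ be a von Neumann algebra with a faithful normal state $\phi$. The following are equivalent:
\begin{enumerate}
\item $A$ is injective;
\item For all self-adjoint tuples $a,b$ in $A$ with $a\prec^1_\phi b$, there is a ucp map $\Phi:A\to A$ such that $\phi\circ\Phi=\phi$ and $\Phi(b)=a$;
\item There is $p\in\bN$ such that $a\prec^p_\phi b$ implies $a\prec_\phi b$ for all self-adjoint tuples $a,b$ in $A$.
\end{enumerate}
\end{thm}

In particular, functions of order one characterize interpolation by bistochastic quantum channels. This does not conflict with \cite[Proposition 8.2]{KS2026}, which only tests against suprema of scalar affine functions. These form a proper subclass of the functions of order one.

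For matrix-valued maps, higher orders are needed even in finite dimensions. The next result replaces the bound $2n_2^2+2$ from \cite[Remark 5.7]{KS2026} by the optimal one.

\begin{thm}\label{thm:two-maps}
Let $m,n_1,n_2\in\bN$ with $n_1\geq2$. The least $p$ such that $a\prec^p_{\psi_1,\psi_2}b$ implies $a\prec_{\psi_1,\psi_2}b$, for all ucp maps $\psi_i:\M_{n_i}\to\M_m$ with $\psi_1$ faithful and all self-adjoint tuples $a,b$, is $\min(m,n_1,n_2)$.
\end{thm}

The main theorem of \cite{KS2026} concerns the case $\psi_1=\psi_2$. Here the answer is much smaller.

\begin{thm}\label{thm:one-map}
For $m,n\in\bN$, let $p(m,n)$ be the least $p$ such that $a\prec^p_\psi b$ implies $a\prec_\psi b$, for all faithful ucp maps $\psi:\M_n\to\M_m$ and all self-adjoint tuples $a,b$. Then
\[
p(m,n)\leq\min(m,\lfloor\sqrt n\rfloor+1),
\]
with equality whenever $n-\lfloor\sqrt n\rfloor^2\geq n^{1/3}+3$. For every $n\geq5$, we have $p(m,n)\geq\min(m,\lfloor\sqrt n\rfloor)$.
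\end{thm}

The integers $n$ that fail the condition for equality have density zero. For these $n$, when $m>\lfloor\sqrt n\rfloor$, we do not decide between the two remaining values.

We now describe the relationship with earlier work. The implication (1) $\Rightarrow$ (2) in Theorem~\ref{thm:main} is a Hahn-Banach argument. For matrix algebras it is, in substance, the duality behind the min-entropy criterion of Gour, Jennings, Buscemi, Duan and Marvian \cite{GJBDM2018}, the tracial Hahn-Banach theorem of Helton, Klep and McCullough \cite{HKM2017}, and Jen\v{c}ov\'a's randomization criterion \cite{J2015}. Ganesan, Gao, Pandey and Plosker \cite{GGPP2019} extended the min-entropy criterion to injective semifinite algebras. They showed that an identity of norms used in their proof characterizes injectivity, and noted that it is unclear whether their criterion holds without it. The substantial part of Theorem~\ref{thm:main} is the converse (3) $\Rightarrow$ (1), which shows that tests of bounded order fail in every non-injective algebra, of any type. This includes the min-entropy tests with finite-dimensional reference systems (see Remark~\ref{rem:entropy}). Our construction starts from the criterion for injectivity of Connes \cite{C1976} and Haagerup \cite{H1985}.

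There are five further sections. Section~\ref{sec:functions} introduces the test functions, and Section~\ref{sec:majorization} contains the proof of Theorem~\ref{thm:interpolation}. In Section~\ref{sec:sufficiency} we prove the upper bounds on the order, and in Section~\ref{sec:necessity} we prove the lower bounds for matrix algebras. In Section~\ref{sec:non-injective} we complete the proof of Theorem~\ref{thm:main}.

\section{Noncommutative majorization functions}\label{sec:functions}

In this section, we will recall the test functions from \cite{KS2026}, explain how to evaluate them in a von Neumann algebra, and construct the ones we need.

Let $\M_\infty$ denote the bounded operators on a fixed separable infinite-dimensional Hilbert space. The \emph{closed nc $k$-ball} of radius $R$ is $K=\sqcup_{n\leq\infty}K_n$, where
\[
K_n=\Big\{x\in\M_n^k:\sum_i x_i^*x_i\leq R^2\Big\}.
\]
Whenever we compare self-adjoint tuples $a$ and $b$, we fix such a ball with $\sum a_i^2\leq R^2$ and $\sum b_i^2\leq R^2$. All of our results hold for every such choice. By the Schwarz inequality, the images of $a$ and $b$ under ucp maps into $\M_n$ belong to $K_n$.

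The following is \cite[Definition 5.1]{KS2026}, with the terminology of \cite{DK2025} spelled out.

\begin{defn}
An \emph{nc majorization function} of order $p$ on $K$ assigns to each $x\in K_n$, $n\leq\infty$, a nonempty set $F(x)\subseteq\M_p(\M_n)_{\sa}$ so that:
\begin{enumerate}
\item if $\alpha\in F(x)$ and $\alpha\leq\beta$, then $\beta\in F(x)$;
\item the graph $\{(x,\alpha):\alpha\in F(x)\}$ is weak* closed at each level, and is closed under nc convex combinations
\[
\Big(\sum_i\gamma_i^*x_i\gamma_i,\ \sum_i(1_p\otimes\gamma_i)^*\alpha_i(1_p\otimes\gamma_i)\Big),\qquad\sum_i\gamma_i^*\gamma_i=1,
\]
of bounded sequences $(x_i,\alpha_i)$;
\item there is $\lambda>0$ such that every element of every $F(x)$ dominates an element of $F(x)$ of norm at most $\lambda$.
\end{enumerate}
\end{defn}

\begin{defn}
For a von Neumann algebra $A$ and a tuple $a\in A^k$ as above, let $F_A(a)$ be the set of $\alpha\in\M_p(A)_{\sa}$ such that $\chi^{(p)}(\alpha)\in F(\chi(a))$ for every $n\in\bN$ and every ucp map $\chi:A\to\M_n$.
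\end{defn}

\begin{rem}
If $A\subseteq\M_n$ with $n\leq\infty$, then $F_A(a)=F(a)\cap\M_p(A)$. Indeed, every ucp map from $A$ into a matrix algebra is a pointwise limit of nc convex combinations, which gives one inclusion. For the other, $(a,\alpha)$ is a weak* limit of its finite-dimensional compressions, padded with copies of a fixed scalar point of the graph. In particular, $F_{\M_n}(a)=F(a)$.
\end{rem}

\begin{lem}\label{lem:monotone}
Let $A\subseteq\bB(H)$ and $B$ be von Neumann algebras, and let $\Theta:B\to\bB(H)$ be a ucp map with $\Theta(b)=a\in A^k$. Let $F$ be an nc majorization function of order $p$. If $\beta\in F_B(b)$ and $\Theta^{(p)}(\beta)\in\M_p(A)$, then $\Theta^{(p)}(\beta)\in F_A(a)$.
\end{lem}

\begin{proof}
By Arveson's extension theorem, a ucp map $\chi:A\to\M_n$ extends to a ucp map $\tilde\chi$ on $\bB(H)$. Apply the definition of $F_B(b)$ to $\tilde\chi\circ\Theta$.
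\end{proof}

Let $Q=\prod_{n\leq\infty}\prod_{x\in K_n}\M_n$, and let $h=(x)_{x\in K}\in Q^k$ be the tuple of coordinate functions. The next construction is modelled on the formula for convex envelopes in \cite[Theorem 7.5.1]{DK2025}. The summand $Q$ ensures that the function is defined on all of $K$, and the constant $L$ is a penalty for using it.

\begin{lem}\label{lem:test}
Let $A\subseteq\bB(H)$ and $B$ be von Neumann algebras with self-adjoint tuples $a\in A^k$ and $b\in B^k$. For $\beta\in\M_p(B)_{\sa}$ and $L>0$, there is an nc majorization function $F$ of order $p$ such that $\beta\in F_B(b)$, and such that for every $\alpha\in F_A(a)$ there is a ucp map $\Theta:B\oplus Q\to\bB(H)$ satisfying
\begin{equation}\label{eq:test}
\Theta(b\oplus h)=a,\qquad\Theta^{(p)}(\beta\oplus L1)\leq\alpha.
\end{equation}
\end{lem}

\begin{proof}
For $x\in K_n$, let $F(x)$ consist of all self-adjoint $\alpha$ for which there is a ucp map $\Theta:B\oplus Q\to\M_n$ with $\Theta(b\oplus h)=x$ and $\Theta^{(p)}(\beta\oplus L1)\leq\alpha$. Evaluation at the coordinate $x$ of $Q$ shows that $F(x)\neq\emptyset$. The graph is closed under nc convex combinations because the ucp maps are. It is weak* closed because the ucp maps into $\M_n$ form a compact set in the point-weak* topology. The remaining conditions hold with $\lambda=\max(\|\beta\|,L)$. Considering maps that vanish on $Q$ shows that $\beta\in F_B(b)$.

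Let $\alpha\in F_A(a)$. For a nonzero finite rank projection $P$ on $H$, applying the definition of $F_A(a)$ to the compression by $P$ gives a ucp map $\Theta_P:B\oplus Q\to\bB(PH)$ satisfying the compression of (\ref{eq:test}). Take $\Theta$ to be a point-weak* cluster point of $\Theta_P$ as $P$ increases to $1$.
\end{proof}

\section{Noncommutative majorization}\label{sec:majorization}

In this section, we will prove Theorem~\ref{thm:interpolation}. As in the proof of \cite[Theorem 5.6]{KS2026}, we use opposite inequalities and faithfulness to force equalities. Here the same device also forces the range of the map into $A$.

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
(2) $\Rightarrow$ (1) Given $F$ of order $p$ and $\beta\in F_B(b)$, take $\alpha=\Phi^{(p)}(\beta)$ and apply Lemma~\ref{lem:monotone}.

(1) $\Rightarrow$ (2) Represent $A\subseteq\bB(H)$. Let $Y=\{y_1,\ldots,y_q\}\subseteq B_{\sa}$ and put $y_0=-\sum_{j\geq1}y_j$. Apply Lemma~\ref{lem:test} with $\beta=\operatorname{diag}(y_0,\ldots,y_q)$ and $L=1$. By (1), we obtain $\alpha\in\M_{q+1}(A)$ and $\Theta$ satisfying (\ref{eq:test}), with $\psi_1^{(q+1)}(\alpha)\leq\psi_2^{(q+1)}(\beta)$. Put $z=\Theta(0\oplus1)\geq0$. The diagonal entries $\alpha_j\in A$ of $\alpha$ satisfy
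\begin{equation}\label{eq:diagonal}
\Theta(y_j\oplus0)+z\leq\alpha_j,\qquad\psi_1(\alpha_j)\leq\psi_2(y_j).
\end{equation}
Summing gives $0\leq(q+1)z\leq\sum\alpha_j$ and $\psi_1(\sum\alpha_j)\leq0$. Since $\psi_1$ is faithful, $\sum\alpha_j=0$ and $z=0$. It follows that every inequality in (\ref{eq:diagonal}) is an equality, and that $\Theta$ vanishes on $Q$. Hence $\Theta_Y=\Theta|_B$ is a ucp map with $\Theta_Y(b)=a$, $\Theta_Y(Y)\subseteq A$ and $\psi_1(\Theta_Y(y))=\psi_2(y)$ for $y\in Y$.

Let $\Phi$ be a point-weak* cluster point of the net $(\Theta_Y)$. Since $A$ is weak* closed and $\psi_1$ is normal, $\Phi$ satisfies (2).

Finally, suppose that $\psi_2$ is normal and that $y_\lambda$ decreases to $0$ in $B$. Then $\Phi(y_\lambda)$ decreases to some $w\geq0$ with $\psi_1(w)=\lim\psi_2(y_\lambda)=0$. Thus $w=0$, and $\Phi$ is normal.
\end{proof}

The definition in \cite{KS2026} also allows $p=\infty$. For matrix algebras this gives the same relation, because the Kraus decomposition of $\Phi$ yields the inequalities for $p=\infty$ as well.

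\begin{rem}\label{rem:domain}
In \cite[Theorems 1.5 and 5.6]{KS2026}, the map $\Phi$ is only required to be defined on $C^*(1,b)$, while $F(b)$ is computed in the full matrix algebra. This makes no difference if there is a $\psi_2$-preserving conditional expectation onto $C^*(1,b)$, as there is for the trace. In general, the same algebra must be used in both places.

For example, let $\psi$ be the state on $\M_3$ with density $\rho=\operatorname{diag}(1,2,3)/6$, let $a=e_{22}$, and let $b$ be the projection onto $\bC(e_1+e_3)$. Since $\psi(a)=\psi(b)=1/3$, the unital $*$-homomorphism on $C^*(1,b)$ sending $b$ to $a$ preserves $\psi$. If a $\psi$-preserving ucp map $\Phi$ on $\M_3$ sent $b$ to $a$, then $b$ would be in its multiplicative domain, so
\[
\psi(bx)=\psi(a\Phi(x))=\psi(\Phi(x)a)=\psi(xb),\qquad x\in\M_3.
\]
This is impossible, since $b$ does not commute with $\rho$. Hence $a\not\prec_\psi b$. Interpolation by maps defined on $C^*(1,b)$, as in \cite[Problem 1.3]{KS2026}, is characterized by Theorem~\ref{thm:interpolation} with $B=C^*(1,b)$.
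\end{rem}

\begin{rem}
The faithfulness of $\psi_1$ is necessary. Let $B=\bC$ and $b=0$, let $A=\bC^2$ and $a=(0,1)$, and let $\psi_1$ be the first coordinate. All of the inequalities in Definition~\ref{defn:majorization} hold, because $F(0)\oplus F(1)\subseteq F_A(a)$, but no linear map sends $b$ to $a$.
\end{rem}

\section{Sufficiency of low order noncommutative functions}\label{sec:sufficiency}

In this section, we will identify the information carried by the functions of order $p$ when $A$ is injective. Let $\cC$ denote the set of ucp maps $\Phi:B\to A$ with $\Phi(b)=a$. It is convex and point-weak* compact.

\begin{prop}\label{prop:states}
In the setting of Definition~\ref{defn:majorization}, suppose that $A$ is injective and that $C=\M_m$ with $m\in\bN$. For $p\in\bN$, the following are equivalent:
\begin{enumerate}
\item $a\prec^p_{\psi_1,\psi_2}b$;
\item For every $\beta\in\M_p(B)_{\sa}$, there is $\Phi\in\cC$ with $(\psi_1\circ\Phi)^{(p)}(\beta)\leq\psi_2^{(p)}(\beta)$;
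\item For any $p^2$ states $\omega_1,\ldots,\omega_{p^2}$ on $\M_m$, there is $\Phi\in\cC$ with $\omega_j\circ\psi_1\circ\Phi=\omega_j\circ\psi_2$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2) For $L\in\bN$, apply Lemma~\ref{lem:test} and (1), and compose the resulting map with a conditional expectation onto $A$. This gives a ucp map $\Theta_L:B\oplus Q\to A$ with $\Theta_L(b\oplus h)=a$ and
\[
(\psi_1\circ\Theta_L)^{(p)}(\beta\oplus0)+L\,1_p\otimes\psi_1(\Theta_L(0\oplus1))\leq\psi_2^{(p)}(\beta).
\]
In particular, $\|\psi_1(\Theta_L(0\oplus1))\|\leq2\|\beta\|/L$. Since $\psi_1$ is faithful and normal, any cluster point of $(\Theta_L)$ vanishes on $Q$. Its restriction to $B$ is the required map.

(2) $\Rightarrow$ (1) This follows from Lemma~\ref{lem:monotone}. For orders less than $p$, pad $\beta$ with zeros.

For the remaining implications, fix a basis $E_1,\ldots,E_{p^2}$ of $(\M_p)_{\sa}$ consisting of positive matrices, and let $E_1',\ldots,E_{p^2}'$ be the dual basis with respect to the unnormalized trace $\Tr$. Write $\Delta_\Phi=\psi_2-\psi_1\circ\Phi$. Both (2) and (3) imply that $\cC\neq\emptyset$.

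(2) $\Rightarrow$ (3) Suppose that (3) fails for $\omega_1,\ldots,\omega_{p^2}$. The tuples of functionals $(\omega_j\circ\Delta_\Phi)_j$, for $\Phi\in\cC$, form a weak* compact convex set that does not contain $0$. Hence there are $y_j\in B_{\sa}$ with $\sum_j\omega_j(\Delta_\Phi(y_j))<0$ for all $\Phi\in\cC$. This sum is the value of the positive functional $\sum_j\Tr(E_j\,\cdot)\otimes\omega_j$ at $\Delta_\Phi^{(p)}(\beta)$, where $\beta=\sum_jE_j'\otimes y_j$. Therefore (2) fails.

(3) $\Rightarrow$ (2) Suppose that (2) fails for $\beta=\sum_jE_j\otimes y_j$. Then the compact convex set $\{\Delta_\Phi^{(p)}(\beta):\Phi\in\cC\}$ is disjoint from the positive cone, so some positive functional $\sigma$ on $\M_p\otimes\M_m$ is strictly negative on it. Each $\sigma(E_j\otimes\cdot\,)$ is a multiple of a state. Applying (3) to these states gives $\Phi\in\cC$ with $\sigma(\Delta_\Phi^{(p)}(\beta))=0$, a contradiction.
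\end{proof}

\begin{cor}\label{cor:upper}
In the setting of Proposition~\ref{prop:states}, the relation $a\prec^p_{\psi_1,\psi_2}b$ implies $a\prec_{\psi_1,\psi_2}b$ in each of the following cases:
\begin{enumerate}
\item $p=m$;
\item $B=\M_p$;
\item $A=\M_p$ and $p\geq2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:interpolation}, it suffices to find $\Phi\in\cC$ with $\psi_1\circ\Phi=\psi_2$. In case (1), apply Proposition~\ref{prop:states}(3) to $m^2$ states that span the dual of $\M_m$.

In case (2), apply Proposition~\ref{prop:states}(2) to $\beta=\sum e_{ij}\otimes e_{ij}$. By Choi's theorem, $\psi_2-\psi_1\circ\Phi$ is completely positive. It vanishes at $1$, so it is zero.

In case (3), let $f$ be a self-adjoint functional on $\M_m$ that vanishes on $\psi_1(A)$. Since $f(1)=0$, it is a multiple of the difference of two states. Applying Proposition~\ref{prop:states}(3) to these states gives $f\circ\psi_2=0$. Thus $\psi_2(B)\subseteq\psi_1(A)$. Now apply Proposition~\ref{prop:states}(3) to $p^2$ states that separate the points of $\psi_1(A)$.
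\end{proof}

When $\psi_1=\psi_2$, we can do better by using the following standard fact. If a ucp map $\Psi$ on $\M_n$ preserves a faithful state, then its fixed points form a C*-subalgebra, over which $\Psi$ is a bimodule map. Indeed, if $x$ is fixed, then $\Psi(x^*x)-x^*x$ is positive and is annihilated by the state, so the fixed points lie in the multiplicative domain.

We will also need to count generators. Blumenthal and First \cite{BF2025} proved that an irredundant generating set for the algebra $\M_n$ can have $2n-1$ elements, and no more. For a linear space of self-adjoint generators, there is a smaller bound.

\begin{lem}\label{lem:generators}
Every real subspace $S\subseteq(\M_n)_{\sa}$ contains $n$ elements that generate the same unital C*-algebra as $S$.
\end{lem}

\begin{proof}
For a unital C*-subalgebra $D=\oplus_i(\M_{d_i}\otimes1_{m_i})$ of $\M_n$, put $\pi(D)=\sum_i(d_i-m_i)$, so that $|\pi(D)|\leq n-1$. Suppose that $D\subseteq D'=\oplus_j(\M_{d_j'}\otimes1_{m_j'})$, with inclusion matrix $[\lambda_{ij}]$. Then $d_j'=\sum_i\lambda_{ij}d_i$ and $m_i=\sum_j\lambda_{ij}m_j'$, so
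\[
\pi(D')-\pi(D)=\sum_id_i\Big(\sum_j\lambda_{ij}-1\Big)+\sum_jm_j'\Big(\sum_i\lambda_{ij}-1\Big).
\]
Every term is nonnegative, and they all vanish only if $D=D'$. If the total is $1$, then either a one-dimensional summand splits in two, or two summands of multiplicity one merge. In these two cases, respectively:
\begin{enumerate}
\item[(i)] $D'\subseteq D+f\M_nf$ for a central projection $f\in D$ with $fD=\bC f$;
\item[(ii)] $D'=D+f\M_nf$ for a central projection $f\in D$.
\end{enumerate}
For a given $D$, there are finitely many possibilities for $f$.

Let $D_S=C^*(1,S)$, which we may assume is not $\bC1$. A real vector space is not a finite union of proper subspaces. Hence there is $x_1\in S$ such that $x_1f\notin\bC f$ for every central projection $f\in D_S$ with $Sf\not\subseteq\bC f$. In particular, $x_1$ is not a scalar.

Suppose that $D=C^*(1,x_1,\ldots,x_j)\neq D_S$, where $j\geq1$. We claim that adjoining some $x_{j+1}\in S$ either increases $\pi$ by at least $2$, or produces $D_S$. If no element increases $\pi$ by at least $2$, then $S$ is covered by finitely many algebras $D+f\M_nf$ as in (i) and (ii), so it is contained in one of them. In case (i), $f$ is central in $D_S$ and $x_1f\in\bC f$. Then $Sf\subseteq\bC f$ and $S\subseteq D$, a contradiction. In case (ii), there is no C*-algebra strictly between $D$ and $D+f\M_nf$, so adjoining any element of $S\setminus D$ produces $D_S$. This proves the claim.

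If this process ends after $g\geq2$ steps, then $1+2(g-2)+1\leq2n-2$. Hence $g\leq n$.
\end{proof}

The next proof uses the dual map of Accardi and Cecchini \cite{AC1982}, in the same way as the theory of sufficient subalgebras \cite{P1986}.

\begin{prop}\label{prop:sqrt}
Let $\psi:\M_n\to\M_m$ be a faithful ucp map. If $p^2>n$, then $a\prec^p_\psi b$ implies $a\prec_\psi b$.
\end{prop}

\begin{proof}
Write $\tr_m\circ\psi=\Tr(\rho\,\cdot)$, where $\rho$ is positive and invertible. For a self-adjoint functional $f$ on $\M_m$, define $y_f\in(\M_n)_{\sa}$ by $f\circ\psi=\Tr(\rho^{1/2}y_f\rho^{1/2}\,\cdot)$. By Lemma~\ref{lem:generators}, there are $f_1,\ldots,f_n$ such that every $y_f$ belongs to $C^*(1,y_{f_1},\ldots,y_{f_n})$. The span of $\tr_m,f_1,\ldots,f_n$ is spanned by $n+1\leq p^2$ states. Hence Proposition~\ref{prop:states} gives $\Phi\in\cC$ that preserves $\tr_m\circ\psi$ and each $f_j\circ\psi$.

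Let $\Phi^*$ be the adjoint of $\Phi$ with respect to the trace, and define
\[
\Psi(y)=\rho^{-1/2}\Phi^*(\rho^{1/2}y\rho^{1/2})\rho^{-1/2}.
\]
Since $\Phi^*$ fixes $\rho$ and preserves the trace, $\Psi$ is a ucp map that preserves $\Tr(\rho\,\cdot)$. Moreover, $\Psi(y_f)=y_f$ if and only if $\Phi$ preserves $f\circ\psi$. The fixed points of $\Psi$ form a C*-algebra containing each $y_{f_j}$, and therefore every $y_f$. Thus $\psi\circ\Phi=\psi$, and Theorem~\ref{thm:interpolation} applies.
\end{proof}

\section{Necessity of higher order noncommutative functions}\label{sec:necessity}

In this section, we will prove Theorem~\ref{thm:two-maps} and Theorem~\ref{thm:one-map}. Both lower bounds come from a map that is not completely positive, but becomes so after a rank one correction in any direction. For $d\geq2$ and $s\in\bR$, define $D_s:\M_d\to\M_d$ by
\[
D_s(x)=sx+(1-s)\tr_d(x)1.
\]
Let $\mathcal E_d$ be the real space of traceless self-adjoint matrices in $\M_d$, with the norm $\|z\|_2=\Tr(z^2)^{1/2}$. We write $\Ch(T)=\sum e_{ij}\otimes T(e_{ij})$ for the Choi matrix of a map $T$.

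\begin{lem}\label{lem:local}
Let $d\geq2$ and $t_0=1/(d^2-1)$.
\begin{enumerate}
\item The map $D_{-t}$ is completely positive for $0\leq t\leq t_0$. If $t>t_0$ and $f$ is a functional with $f(1)=0$, then $D_{-t}+f(\cdot)1$ is not completely positive.
\item There are $t>t_0$ and $\kappa>0$ such that, for every unit vector $z\in\mathcal E_d$ and every $\theta\in[-1,1]$, the following map is ucp:
\[
R_{z,\theta}(x)=D_{-t}(x)+\kappa\Tr(xz)(z+\theta1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega=d^{-1/2}\sum e_i\otimes e_i$. Then $\Ch(D_{-t})=\frac{1+t}{d}1-td\,\Omega\Omega^*$. Its eigenvalue at $\Omega$ is $(1-t/t_0)/d$, while $\langle\Ch(f(\cdot)1)\Omega,\Omega\rangle=f(1)/d$. This proves (1).

For (2), note that $\Ch(D_{-t_0})=\lambda(1-\Omega\Omega^*)$, where $\lambda=d/(d^2-1)$. The map $x\mapsto\Tr(xz)(z+\theta1)$ has Choi matrix $Z=z^T\otimes(z+\theta1)$, with $\|Z\|\leq2$ and $\langle Z\Omega,\Omega\rangle=1/d$. For $\xi=c\Omega+\xi'$ with $\xi'\perp\Omega$,
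\[
\langle(\Ch(D_{-t_0})+\kappa Z)\xi,\xi\rangle\geq(\lambda-2\kappa)\|\xi'\|^2-4\kappa|c|\,\|\xi'\|+\frac{\kappa}{d}|c|^2.
\]
For small $\kappa>0$, the right side is a positive definite form in $(\|\xi'\|,|c|)$ that does not depend on $z$ or $\theta$. So the Choi matrix remains positive when $t_0$ is replaced by a slightly larger number $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-maps}]
Let $d=\min(m,n_1,n_2)$. Order $d$ suffices by Corollary~\ref{cor:upper}. We will show that order $d-1$ does not suffice when $d\geq2$, already for $a=0$ and $b=0$.

For $r\geq d$, let $\gamma_r:\M_r\to\M_d$ be the compression to the upper left corner, and define $\iota_r:\M_d\to\M_r$ by $\iota_r(y)=y\oplus\tr_d(y)1_{r-d}$. Then $\gamma_r\circ\iota_r=\id$ and $\tr_r\circ\iota_r=\tr_d$. Take $t$ from Lemma~\ref{lem:local}(2), put $\epsilon=t_0/t<1$, and define
\[
\psi_1(x)=\iota_m\big(\epsilon\gamma_{n_1}(x)+(1-\epsilon)\tr_{n_1}(x)1\big),\qquad\psi_2=\iota_m\circ D_{-t_0}\circ\gamma_{n_2}.
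\]
These maps are ucp and $\psi_1$ is faithful. Since $\psi_1\circ\iota_{n_1}=\iota_m\circ D_\epsilon$, we have
\begin{equation}\label{eq:psi2}
\psi_2=\psi_1\circ\iota_{n_1}\circ D_{-t}\circ\gamma_{n_2}.
\end{equation}
Suppose that $\Phi$ is a ucp map with $\psi_1\circ\Phi=\psi_2$. Composing with $\gamma_m$ on the left and $\iota_{n_2}$ on the right gives $\gamma_{n_1}\circ\Phi\circ\iota_{n_2}=D_{-t}+f(\cdot)1$ for a functional $f$ with $f(1)=0$. This contradicts Lemma~\ref{lem:local}(1). Hence $a\not\prec_{\psi_1,\psi_2}b$.

Now consider $(d-1)^2$ states $\omega_j$ on $\M_m$. The states $\omega_j\circ\psi_1\circ\iota_{n_1}$ on $\M_d$ annihilate some nonzero self-adjoint matrix. It is not a scalar, so after scaling it has the form $z+\theta1$ for a unit vector $z\in\mathcal E_d$. Since it is annihilated by a state, $|\theta|\leq\|z\|\leq1$. By (\ref{eq:psi2}), the ucp map $\Phi=\iota_{n_1}\circ R_{z,\theta}\circ\gamma_{n_2}$ satisfies $\omega_j\circ\psi_1\circ\Phi=\omega_j\circ\psi_2$ for all $j$. Proposition~\ref{prop:states} gives $a\prec^{d-1}_{\psi_1,\psi_2}b$.
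\end{proof}

In the next example, preserving $\psi$ forces a map to leave a copy of $\M_d$ invariant. Preserving only $p^2$ states leaves one further direction free, and this direction supplies the rank one correction.

\begin{prop}\label{prop:arrow}
Let $p\geq1$ and $d\geq2$ satisfy $d^3-d\geq p^2+1$. Let $n=p^2+d+2$ and $m>p$. Then there is a faithful ucp map $\psi:\M_n\to\M_m$ and self-adjoint tuples $a,b$ in $\M_n$ with $a\prec^p_\psi b$ and $a\not\prec_\psi b$.
\end{prop}

\begin{proof}
Put $\ell=p^2+1$ and write $\bC^n=\bC e_0\oplus\bC^\ell\oplus\bC^d$. For $w\in\bR^\ell$, let $x_w=we_0^*+e_0w^*$, and let $x_1,\ldots,x_\ell$ correspond to the standard basis. Since $m^2>\ell$, there are linearly independent self-adjoint matrices $1,Z_1,\ldots,Z_\ell\in\M_m$. Define
\[
\psi(y)=\tr_n(y)1+\epsilon\sum_{j=1}^\ell\tr_n(x_jy)Z_j.
\]
For small $\epsilon>0$, the map $\psi-\frac12\tr_n(\cdot)1$ has a positive Choi matrix, so $\psi$ is faithful and ucp.

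Since $\ell\leq d(d^2-1)$, there is a linear isometry $v\mapsto(v^{(1)},\ldots,v^{(d)})$ from $\bR^\ell$ into $\mathcal E_d^d$. For $c\in\mathcal E_d$, let $G(c)$ be the real $d\times\ell$ matrix defined by $G(c)v=(\Tr(cv^{(j)}))_{j=1}^d$. Take $t$ and $\kappa$ from Lemma~\ref{lem:local}(2). Choose $\eta\in(0,1)$ so that $t'=(1-\eta)t>t_0$, and put $L=\kappa\sqrt d(d+1)/\eta$. Define
\[
b(c)=\begin{bmatrix}0&0&0\\0&0&LG(c)^*\\0&LG(c)&c\end{bmatrix},\qquad
a(c)=\begin{bmatrix}0&0&0\\0&0&0\\0&0&-t'c\end{bmatrix}.
\]
Let $a$ and $b$ be the tuples obtained as $c$ runs through a basis of $\mathcal E_d$.

Suppose that $\Phi$ is a ucp map with $\psi\circ\Phi=\psi$ and $\Phi(b)=a$. Then $\Phi^*$ is a trace-preserving ucp map that fixes each $x_j$. Its fixed point algebra contains $x_ix_j=e_{ij}$ for $i\neq j$, and so it contains each $e_{ii}$ and $e_{00}=x_1^2-e_{11}$. Therefore it contains the projection $P_0$ onto $\bC^d$. Dualizing the bimodule property gives $P_0\Phi(y)P_0=\Phi(P_0yP_0)$ for all $y$. Thus $\Phi$ restricts to a ucp map on $\M_d$ that sends each $c\in\mathcal E_d$ to $-t'c$. This map is $D_{-t'}$, which contradicts Lemma~\ref{lem:local}(1). Hence $a\not\prec_\psi b$.

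Now let $\omega_1,\ldots,\omega_{p^2}$ be states on $\M_m$. Then $\omega_i\circ\psi=\tr_n((1+x_{w_i})\,\cdot)$ for some $w_i\in\bR^\ell$. Choose a unit vector $v\in\bR^\ell$ orthogonal to all of the $w_i$, and then $j$ with $\|v^{(j)}\|_2\geq d^{-1/2}$. Put $z=v^{(j)}/\|v^{(j)}\|_2$. Let $P$ be the projection onto $\bC v\oplus\bC^d$, and identify $P\M_nP$ with $\M_{d+1}$, where the index $0$ now corresponds to $v$. For $y\in\M_{d+1}$ with lower right corner $y'\in\M_d$, define
\begin{align*}
\Psi(y)={}&(1-\eta)\big(y_{00}\oplus R_{z,0}(y')\big)+\eta\tr_{d+1}(y)1\\
&-\frac{(1-\eta)\kappa}{L\|v^{(j)}\|_2}\cdot\frac{y_{0j}+y_{j0}}{2}\,(0\oplus z).
\end{align*}
This map is unital and trace-preserving. The first term is completely positive, the second has Choi matrix $\frac{\eta}{d+1}1$, and the third has a self-adjoint Choi matrix of norm at most $\kappa\sqrt d/L=\frac{\eta}{d+1}$. So $\Psi$ is completely positive. For $y=Pb(c)P$, we have $y_{00}=0$, $y'=c$ and $y_{0j}=y_{j0}=L\|v^{(j)}\|_2\Tr(cz)$. Hence $\Psi(y)=0\oplus(-t'c)$.

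Define $\Phi(y)=P^\perp yP^\perp+\Psi(PyP)$ for $y\in\M_n$. This is a trace-preserving ucp map. Since $P^\perp b(c)P^\perp=0$, it sends $b$ to $a$. Since $x_{w_i}P=0$, it preserves each $\omega_i\circ\psi$. Proposition~\ref{prop:states} gives $a\prec^p_\psi b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-map}]
The upper bound follows from Corollary~\ref{cor:upper}(1) and Proposition~\ref{prop:sqrt}.

Let $n\geq5$ and $1\leq p<\min(m,\lfloor\sqrt n\rfloor)$, and put $d=n-p^2-2$. If $p=1$ then $d\geq2$, and if $p\geq2$ then $d\geq2p-1$. In both cases $d\geq p+1$, so $d^3-d\geq p^2+1$. Proposition~\ref{prop:arrow} gives $p(m,n)>p$, which proves the last assertion.

Finally, let $p=\lfloor\sqrt n\rfloor$ and suppose that $n-p^2\geq n^{1/3}+3$. Then $n\geq5$, so we may assume that $m>p$. For $d=n-p^2-2$, we have $d^3-d\geq(d-1)^3\geq n\geq p^2+1$. Proposition~\ref{prop:arrow} gives $p(m,n)>p$.
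\end{proof}

\section{Non-injective von Neumann algebras}\label{sec:non-injective}

In this section, we will prove Theorem~\ref{thm:main}. Given a non-injective algebra $A\subseteq\bB(H)$, we will construct an interpolation problem that has no solution with range in $A$. It will have solutions with range in $\bB(H)$, and enough of them that any $q$ prescribed elements can be sent into $A$.

\subsection{Witnesses of non-injectivity}

We will use the following known results.
\begin{enumerate}
\item[(H1)] If a finite von Neumann algebra is not injective, then it contains a nonzero central projection $f$ and unitaries $v_1,\ldots,v_l$ with $\|\sum_ifv_i\otimes\overline{fv_i}\|_{\min}<l$. This is due to Haagerup \cite[Section 2]{H1985}, and to Connes \cite{C1976} for factors.
\item[(H2)] For Hilbert space operators $c_i$ and $v_i$, Haagerup's Cauchy-Schwarz inequality \cite[Section 2]{H1985} states that
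\[
\Big\|\sum c_i\otimes v_i\Big\|_{\min}^2\leq\Big\|\sum c_i\otimes\overline{c_i}\Big\|_{\min}\Big\|\sum v_i\otimes\overline{v_i}\Big\|_{\min}.
\]
\item[(W)] If $T$ is a self-adjoint completely bounded map from a unital C*-algebra into $\bB(H)$, then there is a completely positive map $S$ with $\|S\|\leq\|T\|_{\mathrm{cb}}$ such that $S\pm T$ are completely positive. This is Wittstock's decomposition theorem \cite[Theorem 8.5]{P2002}.
\item[(T)] The crossed product $\widetilde A$ of a von Neumann algebra $A$ by a modular group is semifinite. It is the fixed point algebra of an action of $\bR$ on $A\,\overline\otimes\,\bB(L^2(\bR))$, and $A$ is the fixed point algebra of the dual action of $\bR$ on $\widetilde A$ \cite[Chapters X and XII]{T2003}.
\end{enumerate}

\begin{defn}
For $\epsilon>0$, an \emph{$\epsilon$-witness} in a von Neumann algebra $A$ is a tuple of self-adjoint contractions $u_1,\ldots,u_k\in A$ such that:
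\begin{enumerate}
\item $\|\sum w_i\|\geq k/2$ whenever $w_i\in A$ and $w_i\geq\pm u_i$ for all $i$;
\item the map from the C*-algebra $\bC^k$ to $A$ that sends the $i$-th minimal projection to $u_i$ has completely bounded norm at most $\epsilon k$.
\end{enumerate}
\end{defn}

The next lemma is essentially contained in Haagerup's work on decomposable maps \cite{H1985}. We include a proof because we need this precise form.

\begin{lem}\label{lem:witness}
A non-injective von Neumann algebra $A$ contains an $\epsilon$-witness for every $\epsilon>0$.
\end{lem}

\begin{proof}
We first find a finite non-injective von Neumann subalgebra $P\subseteq A$, possibly with a different unit, and a completely positive contraction $E:A\to P$ that fixes $P$. If the finite summand of $A$ is not injective, take that summand. Otherwise we may assume that $A$ is properly infinite, so that $A\cong A\,\overline\otimes\,\bB(L^2(\bR))$. Averaging the actions in (T) with an invariant mean gives conditional expectations from $A\,\overline\otimes\,\bB(L^2(\bR))$ onto $\widetilde A$ and from $\widetilde A$ onto $A$. The second shows that $\widetilde A$ is not injective. The finite projections in $\widetilde A$ increase to $1$, so if all of the corresponding corners were injective, then a cluster point argument would show that $\widetilde A$ is injective. Let $P$ be a non-injective finite corner of $\widetilde A$, and let $E$ be the first expectation followed by the compression.

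After cutting $P$ and $E$ by a central projection, (H1) gives unitaries $v_1,\ldots,v_l\in P$ with $\|\sum v_i\otimes\overline{v_i}\|_{\min}<l$. Replacing them by all of their products of a fixed large length, we obtain unitaries $v_1,\ldots,v_k$ with $\|\sum v_i\otimes\overline{v_i}\|_{\min}\leq\epsilon^2k$. By (H2), $\|\sum c_i\otimes v_i\|\leq\epsilon k$ for all contractive matrices $c_i$. Fix a tracial state $\tau$ on $P$. Multiplying $v_i$ by $\sqrt{-1}$ if necessary, we may assume that $u_i=(v_i+v_i^*)/2$ satisfies $\tau(u_i^2)\geq1/2$. These elements satisfy (2). If $w_i\in A$ and $w_i\geq\pm u_i$, then $E(w_i)\geq\pm u_i$, so
\[
\tau(E(w_i))\geq\tau(|u_i|)\geq\tau(u_i^2)\geq1/2.
\]
Summing over $i$ gives (1).
\end{proof}

\subsection{An interpolation problem with only local solutions}

The next proposition is the key step. Its proof uses two families of atoms. On the first family, we use operators outside of $A$, and arrange for them to cancel on a given $q$-dimensional subspace. This is possible after discarding a small set of indices. The second family is large enough to handle any small set of indices inside $A$, but not all of the indices at once.

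\begin{prop}\label{prop:key}
Let $A\subseteq\bB(H)$ be a von Neumann algebra with a faithful normal state $\phi$. Let $q\in\bN$ and $\epsilon=1/(800(q+1))$. Let $e,e'\in A$ be orthogonal projections with $0<\phi(e)\leq\phi(e')$, and suppose that $eAe$ contains an $\epsilon$-witness of length $k$. Let $N=\bC^{4k+1}$, with a distinguished minimal projection $s$.

Then there is a state $\mu$ on $N$, which is faithful on $(1-s)N$ and has $\mu(1-s)=\phi(e+e')$, and there are self-adjoint tuples $a=(a_0,\ldots,a_k)$ in $A$ and $c=(c_0,\ldots,c_k)$ in $N$ with $\|c_i\|\leq20$, such that:
\begin{enumerate}
\item For every real subspace $Y\subseteq N_{\sa}$ of dimension at most $q$, there is a ucp map $\Theta:N\to\bB(H)$ with $\Theta(c)=a$, $\Theta(Y)\subseteq A$ and $\phi(\Theta(y))=\mu(y)$ for $y\in Y$;
\item Every unital positive map $\Phi:N\to A$ satisfies
\[
\max_i\|\Phi(c_i)-a_i\|\geq2/(k+20).
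\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $u_1^0,\ldots,u_k^0$ be the witness and put $m_i=\phi(u_i^0)/\phi(e)$. Composing the map in the definition of a witness with the state $\phi/\phi(e)$ gives $\sum|m_i|\leq\epsilon k$. The contractions $u_i=(u_i^0-m_ie)/2$ satisfy $\phi(u_i)=0$, and the corresponding map on $\bC^k$ still has completely bounded norm at most $\epsilon k$. By (W), there are $y_i\in\bB(eH)$ such that
\begin{equation}\label{eq:outside}
y_i\geq\pm u_i,\qquad\sum y_i\leq\epsilon k\,e.
\end{equation}
On the other hand, if $w_i\geq\pm u_i$ then $2w_i+|m_i|e\geq\pm u_i^0$. Since $\epsilon\leq1/10$, it follows that
\begin{equation}\label{eq:inside}
\Big\|\sum w_i\Big\|\geq k/5\quad\text{whenever }w_i\in eAe\text{ and }w_i\geq\pm u_i.
\end{equation}

Label the minimal projections of $N$ other than $s$ by $g_i^\pm$ and $r_i^\pm$, for $1\leq i\leq k$. Put $g=\sum(g_i^++g_i^-)$, $r=\sum(r_i^++r_i^-)$ and $\theta=20/k$. Define
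\begin{align*}
c_0&=r,&c_i&=(g_i^+-g_i^-)+20(r_i^+-r_i^-),\\
a_0&=\tfrac1{20}e+e',&a_i&=\theta u_i,
\end{align*}
and define the state $\mu$ by
\[
\mu(g_i^\pm)=\frac{19\phi(e)}{40k},\qquad\mu(r_i^\pm)=\frac{\phi(a_0)}{2k},\qquad\mu(s)=1-\phi(e+e').
\]

We first prove (2). Let $\eta$ denote the maximum. For $1\leq i\leq k$, the element $w_i=e\Phi(|c_i|)e+\eta e$ of $eAe$ satisfies $w_i\geq\pm\theta u_i$. Since $\sum_{i\geq1}|c_i|\leq1+20c_0$, we have $\sum w_i\leq(2+(k+20)\eta)e$. But (\ref{eq:inside}) gives $\|\sum w_i\|\geq\theta k/5=4$. Hence $\eta\geq2/(k+20)$.

The rest of the proof is devoted to (1). For $y\in N$, write $y(f)$ for the coefficient of a minimal projection $f$ in $y$. Let $V\subseteq\bR^k$ be the span of $(1,\ldots,1)$ and the vectors $(y(g_i^+)+y(g_i^-))_i$ for $y\in Y$, so that $\dim V\leq q+1$. By Auerbach's lemma and the Hahn-Banach theorem, there is a basis $v^{(j)}$ of $V$ with $\|v^{(j)}\|_1=1$, and there are biorthogonal vectors $\gamma^{(j)}\in\bR^k$ with $\|\gamma^{(j)}\|_\infty=1$. Put $\kappa_{il}=\sum_jv_i^{(j)}\gamma_l^{(j)}$ and $\rho_i=\sum_j|v_i^{(j)}|$. Then
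\begin{equation}\label{eq:kernel}
v_i=\sum_l\kappa_{il}v_l\quad(v\in V),\qquad|\kappa_{il}|\leq\rho_i,\qquad\sum_i\rho_i\leq q+1.
\end{equation}
Let $J=\{i:\rho_i>\theta(q+1)\}$, so that $\theta|J|\leq1$. Put $\tilde y_i=y_i$ and $\tilde u_i=u_i$ for $i\notin J$, and put $\tilde y_i=\tilde u_i=0$ for $i\in J$.

For $1\leq l\leq k$, define $z_l\in\bB(eH)$ by
\[
z_l=\frac{19}{20k}e+\theta\tilde y_l-\theta\sum_i\kappa_{il}\tilde y_i.
\]
Since the $\tilde y_i$ are positive, (\ref{eq:outside}) shows that the last term has norm at most $\theta^2(q+1)\epsilon k=1/(2k)$. Hence $z_l\geq\theta\tilde y_l\geq\pm\theta\tilde u_l$. Moreover, (\ref{eq:kernel}) gives the cancellation
\begin{equation}\label{eq:cancel}
\sum_lv_lz_l=\frac{19}{20k}\Big(\sum_lv_l\Big)e,\qquad v\in V.
\end{equation}

Since $\theta|J|\leq1\leq\theta k$, there are $\lambda_l\in[0,\theta]$ with $\sum\lambda_l=1$ and $\lambda_l=\theta$ for $l\in J$. Define
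\[
t_l=\tfrac1{20}\lambda_le+\nu_le'\in A,
\]
where $\nu_l\in\bR$ is determined by $\phi(t_l)=\phi(a_0)/k$. We have $\nu_l\geq0$, because $\frac1{20}\lambda_l\phi(e)\leq\phi(e)/k\leq\phi(a_0)/k$. Summing over $l$ gives $\sum\nu_l=1$, so $\sum t_l=a_0$. Also, $t_l\geq\pm\frac\theta{20}(u_l-\tilde u_l)$.

Now define $\Theta$ by $\Theta(s)=1-e-e'$ and
\[
\Theta(g_l^\pm)=\tfrac12(z_l\pm\theta\tilde u_l),\qquad
\Theta(r_l^\pm)=\tfrac12\big(t_l\pm\tfrac\theta{20}(u_l-\tilde u_l)\big).
\]
All of these operators are positive. We have $\Theta(r)=a_0$, and $\Theta(g)=\frac{19}{20}e$ by (\ref{eq:cancel}). Hence $\Theta$ is unital, and it is completely positive because $N$ is commutative. For $l\geq1$,
\[
\Theta(c_l)=\theta\tilde u_l+\theta(u_l-\tilde u_l)=a_l.
\]
On $(1-g)N$, the map $\Theta$ takes values in $A$ and satisfies $\phi\circ\Theta=\mu$, since $\phi(u_l)=0$. Finally, for $y\in Y$, (\ref{eq:cancel}) gives
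\[
\Theta(yg)=\frac{19}{40k}\sum_l\big(y(g_l^+)+y(g_l^-)\big)e+\frac\theta2\sum_l\big(y(g_l^+)-y(g_l^-)\big)\tilde u_l.
\]
This belongs to $A$, and the value of $\phi$ on it is $\mu(yg)$.
\end{proof}

\subsection{Proof of the main theorem}

It remains to move the tuple $c$ into $A$. This requires some care, since the centralizer of $\phi$ may be trivial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2) follows from Corollary~\ref{cor:upper}(1) with $m=1$ and Theorem~\ref{thm:interpolation}. (2) $\Rightarrow$ (3) follows from Theorem~\ref{thm:interpolation}.

(3) $\Rightarrow$ (1) Suppose that $A\subseteq\bB(H)$ is not injective, and fix $p\in\bN$. Put $q=p^2$, and let $\epsilon$ be as in Proposition~\ref{prop:key}. We will apply that proposition to suitable projections $e,e'$. Enumerate the minimal projections of $N$ as $f_0=s,f_1,\ldots,f_{4k}$, and write $\mu_j=\mu(f_j)$ and $\eta=1/(50(k+20))$. We claim that the choices can be made so that there are projections $p_0,\ldots,p_{4k}\in A$ with sum $1$ and states $\phi_0,\ldots,\phi_{4k}$ on $A$ satisfying
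\begin{equation}\label{eq:decomposition}
\phi=\sum_j\mu_j\phi_j,\qquad\phi_j(p_j)\geq1-\eta.
\end{equation}
Algebras of type I are injective. So there is a central projection $z$ such that $zA$ is not injective, and is either of type $\mathrm{II}_1$ or properly infinite.

Suppose that $zA$ is of type $\mathrm{II}_1$. Write $z$ as a sum of three equivalent projections, and let $e,e'$ be two of them with $\phi(e)\leq\phi(e')$. Then $eAe$ is not injective, so it contains an $\epsilon$-witness by Lemma~\ref{lem:witness}. Apply Proposition~\ref{prop:key}. Choose a maximal abelian subalgebra of $zA$ containing the spectral projections of the density of $\phi|_{zA}$ with respect to a faithful normal trace. This subalgebra is diffuse and lies in the centralizer of $\phi$. Since $\sum_{j\geq1}\mu_j<\phi(z)$, it contains orthogonal projections $p_1,\ldots,p_{4k}$ with $\phi(p_j)=\mu_j$. Put $p_0=1-\sum_{j\geq1}p_j$ and $\phi_j=\phi(p_j\cdot p_j)/\mu_j$. Then (\ref{eq:decomposition}) holds.

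Suppose instead that $zA$ is properly infinite. Fix an $\epsilon$-witness in $zA$, of length $k$. Write $z=\sum_{n\geq1}z_n$, where each $z_n$ is equivalent to $z$. Then $\phi(z_n)\to0$, and each $z_nAz_n$ contains an $\epsilon$-witness of the same length $k$. Choose distinct $p_1,\ldots,p_{4k}$ among the $z_n$ with $\sum_{j\geq1}\phi(p_j)\leq\eta/2$, and put $p_0=1-\sum_{j\geq1}p_j$. In the GNS representation of $\phi$, the cyclic vector $\xi$ is also cyclic for the commutant. Approximating $p_j\xi/\|p_j\xi\|$ by vectors $x'\xi$ with $x'$ in the commutant, we obtain states $\phi_1,\ldots,\phi_{4k}$ and a constant $L\geq1$ with $\phi_j\leq L\phi$ and $\phi_j(p_j)\geq1-\eta$. Now choose distinct $e,e'$ among the $z_n$ with $\phi(e)\leq\phi(e')$ and $\phi(e+e')\leq1/(2L)$, and apply Proposition~\ref{prop:key}. Then $\mu_0\geq1/2$ and $\sum_{j\geq1}\mu_j\phi_j\leq\phi/2$. Hence
\[
\phi_0=\mu_0^{-1}\Big(\phi-\sum_{j\geq1}\mu_j\phi_j\Big)
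\]
is a state with $\phi_0\leq2\phi$. It follows that $\phi_0(p_0)\geq1-\eta$, which proves the claim.

Define a unital $*$-homomorphism $\iota:N\to A$ and a ucp map $E:A\to N$ by $\iota(f_j)=p_j$ and $E(x)=\sum_j\phi_j(x)f_j$. By (\ref{eq:decomposition}), $\mu\circ E=\phi$, and $T=E\circ\iota$ satisfies $\|T-\id\|\leq2\eta$. Thus $T$ is invertible, with $\|T^{-1}-\id\|\leq4\eta$. Let $b=\iota(T^{-1}(c))$. This is a self-adjoint tuple in $A$ with $E(b)=c$.

If $\Phi:A\to A$ were a ucp map with $\Phi(b)=a$, then for all $i$,
\[
\|\Phi(\iota(c_i))-a_i\|\leq\|c_i-T^{-1}(c_i)\|\leq80\eta<2/(k+20),
\]
contradicting Proposition~\ref{prop:key}(2). By Theorem~\ref{thm:interpolation}, $a\not\prec_\phi b$.

On the other hand, let $F$ be an nc majorization function of order $p'\leq p$ and let $\beta\in F_A(b)$. The entries of $\beta$ lie in the complex span of a real subspace $X\subseteq A_{\sa}$ of dimension at most $q$. Let $\Theta$ be given by Proposition~\ref{prop:key}(1) for $Y=E(X)$. Then $\Theta\circ E:A\to\bB(H)$ is a ucp map that sends $b$ to $a$, sends $X$ into $A$, and preserves $\phi$ on $X$. By Lemma~\ref{lem:monotone}, $\alpha=(\Theta\circ E)^{(p')}(\beta)$ belongs to $F_A(a)$, and $\phi^{(p')}(\alpha)=\phi^{(p')}(\beta)$. Hence $a\prec^p_\phi b$. Since $p$ was arbitrary, (3) fails.
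\end{proof}

\begin{rem}\label{rem:entropy}
In these examples, the entries of $b$ commute and have finite spectrum, and there is not even a unital positive map on $A$ that sends $b$ to $a$. Nevertheless, for every $n\in\bN$ and every self-adjoint pencil $\Lambda(x)=\gamma\otimes1+\sum\gamma_i\otimes x_i$ with coefficients in $\M_n$,
\begin{align*}
&\inf\{\phi(\alpha):\alpha\in A_{\sa},\ 1_n\otimes\alpha\geq\Lambda(a)\}\\
&\qquad\leq\inf\{\phi(\beta):\beta\in A_{\sa},\ 1_n\otimes\beta\geq\Lambda(b)\}.
\end{align*}
To see this, apply the map $\Theta\circ E$ corresponding to $X=\bR\beta$. When $\phi$ is a trace, these infima are the quantities that define conditional min-entropy with an $n$-dimensional reference system, as in \cite{GJBDM2018,GGPP2019}. So these inequalities do not characterize interpolation in any non-injective tracial von Neumann algebra.
\end{rem}

\begin{rem}
The length of the tuples in our construction depends on $A$ and $p$. We do not know whether condition (3) in Theorem~\ref{thm:main} still implies injectivity when it is restricted to tuples of a fixed length $k\geq2$.
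\end{rem}

\end{document}
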